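# A short proof of the homological Hofer–Zehnder theorem for $\mathbb{CP}^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelukhin proved that a Hamiltonian diffeomorphism of $\mathbb{CP}^d$ with more than $d+1$ fixed points, counted homologically, has infinitely many periodic points. We give a short finite-dimensional proof. It covers degenerate fixed points and all coefficient fields, and it gives the full conclusion about periods. We replace the barcode by one integer attached to a subset of a projective space, and we bound this integer by doubling the generating function.

## 1. Introduction

Let $\varphi$ be a Hamiltonian diffeomorphism of $\mathbb{CP}^d$ with finitely many fixed points. For a field $\mathbb F$, let $N(\varphi;\mathbb F)$ be the sum of the dimensions of their local homology groups. We use the definition of these groups in [A1], recalled in §6. A nondegenerate fixed point contributes $1$.

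**Theorem** ([S]; in this form [A1, Theorem 1.1]). *If $N(\varphi;\mathbb F)>d+1$, then $\varphi$ has infinitely many periodic points. More precisely:*

1. *If $\operatorname{char}\mathbb F=0$, then for every sufficiently large prime $p$ there is a $p$-periodic point that is not fixed.*
2. *If $\operatorname{char}\mathbb F=p>0$, then there are infinitely many periodic points whose period is a power of $p$.*

### Previous proofs

The theorem is a homological form of a conjecture of Hofer and Zehnder [HZ, p. 263], modelled on Franks' theorem for $S^2$ [F]. Shelukhin [S] proved it for closed monotone manifolds with semisimple quantum homology, using equivariant Floer theory. Extensions appear in [A2, AL, BX]; see also [BSWX].

There are two earlier simplifications.

- Çineli, Ginzburg and Gürel [CGG] give a simpler proof of a weaker statement, for strongly nondegenerate maps over $\mathbb F_2$. They take as inputs Seidel's equivariant pair-of-pants product and a uniform bound on the length of finite bars.
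- Allais [A1] proves the full statement above without holomorphic curves. He constructs a filtered homology theory from generating functions, with direct limits, an associative product, a periodicity isomorphism, Poincaré duality and spectral invariants. He then studies its barcode.

### What is new

The theorem is not new; the proof is. It uses neither Floer theory nor any of the constructions just listed.

We attach to $\varphi$ an explicit affine family of functions $F_s$, $s\in\mathbb R$, on one complex vector space. Let $F_s^{(k)}$ be the corresponding family for $\varphi^k$, and $N_k$ the corresponding homological count. The *defect* $\tau(G)$ of such a function is the dimension of the cohomology of $\mathbb P\{G<0\}$ modulo the span of the powers of the hyperplane class. Put $\lambda(s)=(s-i)/(s+i)$. When $\operatorname{Fix}\varphi^k$ is finite, we prove:

- **A.** If $N_1>d+1$, then $\tau(F_s)>0$ on an open interval of $s$.
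- **B.** $\tau(F_0^{(k)})\le N_k$.
- **C.** If $k$ is a power of $p$, then $\tau(F_0^{(k)})\ge\sum_{\lambda(s)^k=-1}\tau(F_s)$ over $\mathbb F_p$.

Together these force $N_k$ to grow at least linearly along prime powers.

The main new step is B, which replaces the uniform bound on bar lengths. The function $F_0(w)-F_0(w')$, plus one explicit coupling term, has no nonzero critical point, whatever $\varphi$ is. It therefore has the topology of a Hermitian form. Inequality C needs no integration over action windows and no separate treatment of $p=2$.

### Borrowed ideas

Playing Smith theory against an a priori bound is Shelukhin's strategy. Applying the classical Smith inequality to generating functions comes from [CG] and [A1], and the splitting of the fixed set by roots of unity is in [A1]. A Floer-theoretic Smith inequality on both sides of an action level is used for disc maps in [X]. Broken trajectories are due to Chaperon [Ch]. Conic generating functions are due to Givental [Gi] and Théret [T], and Givental studied their direct sums by equivariant cohomology. Our doubling plays the role of the duality argument of Entov and Polterovich [EP]. Lemma 4 is the Gromoll–Meyer argument [GM]; compare [GG].

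### Textbook tools

Coefficients lie in a field unless stated otherwise, and $\operatorname{rk}(X,Y)$ denotes the total dimension of $H^*(X,Y)$. The local homology of a function $g$ at an isolated critical point $\zeta$ is
$$C_*(g,\zeta)=H_*\big(\{g\le g(\zeta)\},\{g\le g(\zeta)\}\setminus\{\zeta\}\big).$$
It depends only on the germ of the sublevel set at $\zeta$. Besides basic algebraic topology and the Morse lemma with parameters, we use three facts.

**(M1)** [Cg, Ch. I]. Let $g$ be a function with locally Lipschitz gradient on a complete Riemannian manifold. Suppose it satisfies the Palais–Smale condition and has finitely many critical points, near which it is smooth. For regular values $s<t$,
$$\operatorname{rk}(\{g<t\},\{g<s\})\le\sum_{s<g(\zeta)<t}\dim C_*(g,\zeta).$$
Equality holds if $(s,t)$ contains only one critical value.

**(M2)** [GM; Cg, Ch. I]. For smooth $g$, the integral local homology is finitely generated. Adding a nondegenerate quadratic form in new variables only shifts its degree. It is constant in a smooth family in which the critical point stays uniformly isolated.

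**(Sm)** [Br, §III.7]. If a finite $p$-group $\Gamma$ acts on a compact Hausdorff pair $(X,Y)$, then $\operatorname{rk}(X^\Gamma,Y^\Gamma)\le\operatorname{rk}(X,Y)$ in Čech cohomology over $\mathbb F_p$. (The general case follows from $|\Gamma|=p$ by induction.) In our application all four spaces are compact manifolds with boundary, so Čech and singular cohomology agree.

## 2. The defect of a conic function

Let $V$ be a finite-dimensional complex vector space. A $C^1$ function $G:V\to\mathbb R$ is *conic* if $G(cv)=|c|^2G(v)$ for all $c\in\mathbb C$. It is *regular* if $0$ is its only critical point. Put
$$A(G)=\{[v]\in\mathbb PV: G(v)<0\}.$$

If $G$ is regular, then $A(G)$ is the interior of the compact $C^1$ manifold with boundary $\mathbb P\{G\le0\}$, and its inclusion there is a homotopy equivalence. Along a $C^1$-continuous path of regular functions, the sets $A(G)$ are isotopic. If the path is monotone, the inclusions between them are homotopy equivalences.

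For regular $G$, define
$$T(G)=\operatorname{coker}\big(H^*(\mathbb PV)\to H^*(A(G))\big),\qquad \tau(G)=\dim T(G).$$
Let $u$ be the hyperplane class, and let $\ell(G)$ be the least $\ell\geq 0$ with $u^\ell=0$ on $A(G)$. Then $\operatorname{rk}A(G)=\ell+\tau$. The exact sequence of the pair gives $\operatorname{rk}(\mathbb PV,A(G))=\dim_{\mathbb C}V-\ell+\tau$. Adding these,
$$2\tau(G)=\operatorname{rk}A(G)+\operatorname{rk}(\mathbb PV,A(G))-\dim_{\mathbb C}V.\tag{1}$$

Write $(G\oplus K)(v,w)=G(v)+K(w)$.

**Lemma 1.** *Let $G_-\le G_+$ on $V$, $K_-\le K_+$ on $W$, and $D$ on $V\oplus W$ be regular conic functions with*
$$G_-\oplus K_-\le D\le G_+\oplus K_+.$$
*Suppose that $\tau(D)=0$ and that $A(K_+)\subset A(K_-)$ is a homotopy equivalence. Then the restriction $T(G_-)\to T(G_+)$ is zero.*

*Proof.* Consider $M(G)=H^*_{S^1}(V,\{G<0\})$, a module over $H^*_{S^1}(V)=\mathbb F[u]$. Since $H^*_{S^1}(\{G<0\})=H^*(A(G))$, the sequence of the pair gives a natural exact sequence of ungraded modules
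$$0\to T(G)\to M(G)\to u^{\ell(G)}\mathbb F[u]\to0.$$
So $T(G)$ is the torsion submodule of $M(G)$, and $M(G)$ maps onto a free module of rank one.

We claim that the cross product, followed by restriction, is a natural injection
$$M(G)\otimes_{\mathbb F[u]}M(K)\hookrightarrow M(G\oplus K).\tag{2}$$
Put $U_1=\{G<0\}\times W$ and $U_2=V\times\{K<0\}$. By the Künneth formula,
$$H^*_{S^1\times S^1}(V\times W,U_1\cup U_2)=M(G)\otimes_{\mathbb F}M(K).$$
The Borel construction for the diagonal circle is a circle bundle over the one for $S^1\times S^1$, with Euler class $\pm(u\otimes1-1\otimes u)$. By the Gysin sequence, the kernel of the pullback consists of the multiples of this class. Hence $M(G)\otimes_{\mathbb F[u]}M(K)$ injects into $H^*_{S^1}(V\times W,U_1\cup U_2)$.

Now let $\Omega=\{G\oplus K<0\}\subset U_1\cup U_2$. Scaling $w$ to $0$ retracts both $U_1$ and $U_1\cap\Omega$ equivariantly onto $\{G<0\}\times0$. The symmetric statement holds for $U_2$, and $U_1\cap U_2\subset\Omega$. By Mayer–Vietoris, the inclusion $\Omega\subset U_1\cup U_2$ induces an isomorphism in equivariant cohomology. This proves (2).

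Choose $b\in M(K_-)\cong M(K_+)$ and an $\mathbb F[u]$-linear map $e:M(K_+)\to\mathbb F[u]$ with $e(b)=1$. Let $a\in T(G_-)$ have restriction $a'\in T(G_+)$. The class $a\times b$ is torsion, and $M(D)$ is torsion-free. So $a\times b$ vanishes under
$$M(G_-\oplus K_-)\to M(D)\to M(G_+\oplus K_+).$$
By (2), $a'\otimes b=0$. Applying $1\otimes e$ gives $a'=0$. ∎

## 3. The generating function

Let $E=\mathbb C^{d+1}$, with real inner product $\langle\cdot,\cdot\rangle$ and symplectic form $\omega(a,b)=\langle ia,b\rangle$.

### Steps and chains

A *step* is a bijection $\psi:E\to E$ for which there is a conic function $f$, smooth off $0$, such that
$$b=\psi(a)\iff\nabla f(b-a)+i(a+b)=0.\tag{3}$$
A step commutes with complex scalars, and $\nabla f$ is Lipschitz by homogeneity. The step is *small* if $\operatorname{Lip}(\nabla f)<1$. Conversely, any such $f$ with $\operatorname{Lip}(\nabla f)<1$ defines a step: by the contraction principle, the equation in (3) determines each of $a,b$ from the other.

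Suppose that $\sigma:E\to E$ commutes with complex scalars, is smooth and symplectic off $0$, and has $\varepsilon=\operatorname{Lip}(\sigma-\mathrm{id})<1$. Then $\psi=-\sigma$ is a small step.

To see this, put $b=\psi(a)$. The map $a\mapsto w=b-a$ is a homeomorphism of $E$ and a diffeomorphism off $0$. The map $g(w)=-i(a+b)$ has Lipschitz constant at most $\varepsilon/(2-\varepsilon)<1$. The form
$$\langle g,dw\rangle=\omega(a,da)-\omega(b,db)-d\big(\omega(a,b)\big)$$
is closed because $\psi$ is symplectic. By homogeneity, $g$ is the gradient of $f(w)=\frac12\langle g(w),w\rangle$.

A *chain* is a sequence of steps $\boldsymbol\psi=(\psi_1,\dots,\psi_m)$, with functions $f_1,\dots,f_m$. Put $\Psi=\psi_m\cdots\psi_1$. A *fixed point with multiplier* $\lambda\in S^1$ is a point $[z]\in\mathbb{CP}^d$ with $\Psi(z)=\lambda z$. A polygon $(v_0,\dots,v_m)$ in $E$ is an *orbit* if $v_j=\psi_j(v_{j-1})$ for all $j$.

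A chain is *good* if its steps are small, it has finitely many fixed points, and neither $1$ nor $-1$ is a multiplier. We write $\boldsymbol\psi^k$ for the chain repeated $k$ times.

### The chain of $\varphi$

Lift a Hamiltonian for $\varphi$ to a conic Hamiltonian on $E$. Its flow preserves the norm, commutes with complex scalars and covers the flow on $\mathbb{CP}^d$. Subdividing time, write its time-one map as $\sigma_m\cdots\sigma_1$ with $\operatorname{Lip}(\sigma_j-\mathrm{id})<1$. Put $\psi_j=-\sigma_j$. The fixed points of $\boldsymbol\psi^k$ are those of $\varphi^k$.

Replacing $\sigma_1$ by $e^{i\theta}\sigma_1$ multiplies their multipliers by $e^{ik\theta}$. We make this replacement with a small $\theta$ outside a countable set, so that
$$\boldsymbol\psi^k\text{ is good whenever }\operatorname{Fix}\varphi^k\text{ is finite.}\tag{4}$$

### The family $F_s$

Given any chain, define on $V=E^m$
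$$Lw=\sum_jw_j,\qquad F(w)=\sum_jf_j(w_j)+\sum_{l<j}\omega(w_l,w_j),\qquad F_s(w)=F(w)-\frac s2|Lw|^2.$$
For $w\in V$ and $y\in E$, put $x=Lw$. Consider the polygon with edges $v_j-v_{j-1}=w_j$ that runs from $v_0=(y-x)/2$ to $v_m=(y+x)/2$. Since
$$\nabla_jF(w)=\nabla f_j(w_j)+i\sum_{l<j}w_l-i\sum_{l>j}w_l,$$
we have
$$\nabla_jF(w)+iy=\nabla f_j(v_j-v_{j-1})+i(v_{j-1}+v_j).\tag{5}$$
So this polygon is an orbit if and only if $\nabla_jF(w)+iy=0$ for all $j$.

Recall that $\lambda(s)=(s-i)/(s+i)$ is a homeomorphism $\mathbb R\to S^1\setminus\{1\}$.

**Lemma 2.**

(a) *The complex lines of critical points of $F_s$ correspond bijectively, by $[w]\mapsto[Lw]$, to the fixed points with multiplier $\lambda(s)$.*

(b) *If the chain is good, then $F|_{\ker L}$ is regular.*

(c) *If the steps are small, then*
$$D(w,w')=F(w)-F(w')-\omega(Lw,Lw')$$
*is regular and $\tau(D)=0$.*

*Proof.* (a) Take $y=isx$, so that $v_0=(is-1)x/2$. This identifies $V$ linearly with the space of polygons satisfying $v_m=\lambda(s)v_0$. The left side of (5) becomes $\nabla_jF_s(w)$. So the critical points are exactly the orbits among these polygons.

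(b) At a critical point of $F|_{\ker L}$ we have $x=0$, and there is a Lagrange multiplier $y$ with $\nabla_jF+iy=0$ for all $j$. The polygon is then an orbit with $v_m=v_0$. It is zero because $1$ is not a multiplier.

(c) Put $x=Lw$ and $x'=Lw'$. The critical point equations for $D$ are
$$\nabla_jF(w)+ix'=0,\qquad\nabla_jF(w')+ix=0.$$
They give two orbits, which start at the opposite points $\pm(x'-x)/2$ and end at the same point $(x+x')/2$. Since $\Psi$ is injective, both start at $0$. Hence $w=w'=0$.

The same argument applies when every $f_j$ is replaced by $rf_j$, for $0\le r\le1$. This joins $D$, through regular functions, to a nondegenerate Hermitian form $D_0$. The set $A(D_0)$ deformation retracts onto the projectivization of a maximal negative subspace. So $\tau(D)=\tau(D_0)=0$. ∎

### Morse theory

Put $Z=\mathbb P(\ker L)$ and $A_s=A(F_s)$. The sets $A_s$ increase with $s$. On $\mathbb PV\setminus Z$ consider the Rayleigh quotient
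$$R([w])=2F(w)/|Lw|^2.$$
We have $R-s=2F_s/|L|^2$, and $F_s$ vanishes at its critical points by Euler's identity. By Lemma 2(a), the critical points of $R$ with value $s$ correspond to the fixed points with multiplier $\lambda(s)$. By (3), a nonzero orbit has no zero edge, so $R$ is smooth near these points.

If an isolated fixed point $[z]$ corresponds to the critical point $\zeta$, put
$$C(\boldsymbol\psi,z)=C_*(R,\zeta).$$
This is also the local homology at $\zeta$ of $F_s$ restricted to an affine chart, since the sublevel sets agree. For a good chain, put
$$N(\boldsymbol\psi)=\sum_{[z]}\dim C(\boldsymbol\psi,z).$$
For the chain of $\varphi$, write $N_k(\mathbb F)=N(\boldsymbol\psi^k)$, computed over $\mathbb F$. In §6 we check by a change of variables that $N_1(\mathbb F)=N(\varphi;\mathbb F)$.

**Lemma 3.** *For a good chain and regular values $s<t$ of $R$,*
$$\operatorname{rk}(A_t,A_s)\le\sum_{s<R(\zeta)<t}\dim C_*(R,\zeta),$$
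*with equality if $(s,t)$ contains only one critical value.*

*Proof.* The set $A_t\cap Z=A_s\cap Z$ is closed in $A_t$ and lies in the open set $A_s$. Excising it gives $H^*(A_t,A_s)=H^*(\{R<t\},\{R<s\})$.

The Euclidean metric makes $\mathbb PV\setminus Z=\{|Lw|=1\}/S^1$ complete. The cylinder $\{|Lw|=1\}$ is invariant under translation by $\ker L$ and lies at bounded distance from $\ker L$. The gradient $\nabla F$ is homogeneous and Lipschitz. So, by Lemma 2(b), its component along $\ker L$ has norm at least $c|w|-c'$ on the cylinder, for some $c>0$. Thus $R$ satisfies the Palais–Smale condition, and (M1) applies. ∎

## 4. The three inequalities

**Proposition A.** *If a good chain has $N(\boldsymbol\psi)>d+1$, then $F_s$ is regular and $\tau(F_s)>0$ for all $s$ in some open interval.*

*Proof.* Choose regular values $s_0<\dots<s_r$ that enclose the critical values of $R$ and separate them from each other. Since $\tau(F_s)$ is locally constant on regular values, it suffices to show that some $\tau(F_{s_j})$ is nonzero.

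Suppose they all vanish, and put $\ell_j=\ell(F_{s_j})$. Then $H^*(A_{s_j})=\mathbb F[u]/(u^{\ell_j})$, and the restrictions between these groups are onto. Lemma 3 gives
$$N(\boldsymbol\psi)=\sum_j\operatorname{rk}(A_{s_{j+1}},A_{s_j})=\ell_r-\ell_0.$$
The set $A_{s_r}$ is covered by the open sets $A_{s_0}$ and $\mathbb PV\setminus Z$. The second is homotopy equivalent to $\mathbb{CP}^d$, so $u^{d+1}$ vanishes on it. Hence $u^{\ell_0}\cdot u^{d+1}$ vanishes on $A_{s_r}$. This gives $N(\boldsymbol\psi)\le d+1$, a contradiction. ∎

**Proposition B.** *Every good chain satisfies $\tau(F_0)\le N(\boldsymbol\psi)$.*

*Proof.* Since $\lambda(0)=-1$ is not a multiplier, we can choose $t>1$ so that all critical values $s$ of $R$ satisfy $1/t<|s|<t$. The inequality $|\omega(x,x')|\le\frac t2|x|^2+\frac1{2t}|x'|^2$ gives
$$F_t\oplus(-F_{-1/t})\ \le\ D\ \le\ F_{-t}\oplus(-F_{1/t}).$$
The functions $-F_s$ with $|s|\le1/t$ form a monotone path of regular functions. By Lemmas 1 and 2(c), the composite of the restrictions
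$$T(F_t)\xrightarrow{\ \alpha\ }T(F_0)\xrightarrow{\ \beta\ }T(F_{-t})$$
is zero. Hence $\tau(F_0)\le\dim\operatorname{coker}\alpha+\dim\ker\beta$.

The cokernel of $\alpha$ is the cokernel of $H^*(A_t)\to H^*(A_0)$, which embeds in $H^*(A_t,A_0)$. After subtracting a polynomial in $u$, any class in $\ker\beta$ is represented by a class on $A_0$ that vanishes on $A_{-t}$. So $\ker\beta$ is a quotient of $H^*(A_0,A_{-t})$. By Lemma 3,
$$\tau(F_0)\le\operatorname{rk}(A_t,A_0)+\operatorname{rk}(A_0,A_{-t})\le N(\boldsymbol\psi).\qquad∎$$

To see the symmetry of an iterated chain, we use vertices in place of edges. Extend $\psi_j$ and $f_j$ $m$-periodically in $j$. For $\mu\in S^1\setminus\{1\}$, put
$$X_{k,\mu}=\{(v_j)_{j\in\mathbb Z}:v_{j+km}=\mu v_j\},\qquad
\mathcal A_k(v)=\sum_{j=1}^{km}\big(f_j(v_j-v_{j-1})+\omega(v_{j-1},v_j)\big).$$
Let $F_s^{(k)}$ be the family of the chain $\boldsymbol\psi^k$. If $\mu=\lambda(s)$, the identification in the proof of Lemma 2(a) carries $\mathcal A_k$ to $F_s^{(k)}$. Indeed,
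$$\sum_j\omega(v_{j-1},v_j)=\sum_{l<j}\omega(w_l,w_j)+\omega(v_0,x),\qquad\omega(v_0,x)=-\frac s2|x|^2.$$

The summands of $\mathcal A_k$ are $km$-periodic in $j$. So the shift $(Sv)_j=v_{j+m}$ preserves $\mathcal A_k$, and it is unitary for the norm given by $\sum_{j=1}^{km}|v_j|^2$. It satisfies $S^k=\mu$, and its eigenspace decomposition is
$$X_{k,\mu}=\bigoplus_{\lambda^k=\mu}X_{1,\lambda},\qquad\text{with }\ \mathcal A_k=k\mathcal A_1\text{ on }X_{1,\lambda}.\tag{6}$$

**Proposition C.** *If $k$ is a power of a prime $p$ and $\boldsymbol\psi^k$ is good, then over $\mathbb F_p$*
$$\tau(F_0^{(k)})\ge\sum_{\lambda(s)^k=-1}\tau(F_s).$$

*Proof.* All these functions are regular, because $-1$ is not a multiplier of $\boldsymbol\psi^k$. The shift generates an action of $\mathbb Z/k$ on $P=\mathbb PX_{k,-1}$. By (6), its fixed set is the disjoint union of the spaces $\mathbb PX_{1,\lambda}$ with $\lambda^k=-1$. Apply (Sm) to $\mathbb P\{\mathcal A_k\le0\}$ and to the pair $(P,\mathbb P\{\mathcal A_k\le0\})$. This gives
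$$\operatorname{rk}A(\mathcal A_k)\ge\sum_s\operatorname{rk}A_s,\qquad
\operatorname{rk}(P,A(\mathcal A_k))\ge\sum_s\operatorname{rk}(\mathbb PV,A_s),$$
where $s$ runs over the $k$ solutions of $\lambda(s)^k=-1$. Add the two inequalities, subtract $\dim_{\mathbb C} X_{k,-1}=k\dim_{\mathbb C} V$, and use (1). ∎

## 5. Proof of the theorem

For a fixed point $[z]$ with multiplier $\lambda$, consider the real linear map $B_z=\lambda^{-1}d\Psi(z)$. Equivariance gives $d\psi_j(ca)(c\xi)=c\,d\psi_j(a)\xi$ for $c\in\mathbb C^*$. It follows that the corresponding map for $\boldsymbol\psi^k$ is $B_z^k$.

**Lemma 4.** *Suppose that $\boldsymbol\psi$ and $\boldsymbol\psi^k$ are good, and that no eigenvalue of $B_z$ other than $1$ is a $k$-th root of unity. Then $C(\boldsymbol\psi^k,z)\cong C(\boldsymbol\psi,z)$ up to a shift of degree.*

*Proof.* Write $X_{k,\lambda^k}=X_{1,\lambda}\oplus Y$ orthogonally, and let $v\in X_{1,\lambda}$ be the orbit of $z$. The unitary map $\lambda^{-1}S$ preserves $\mathcal A_k$ and has fixed space $X_{1,\lambda}$. So $\partial_Y\mathcal A_k=0$ along $X_{1,\lambda}$, and the Hessian at $v$ is block diagonal.

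Let $\xi$ lie in the kernel of the Hessian. Differentiating (5) shows that $(\xi_{j-1},\xi_j)$ satisfies the linearization of (3). Since $\|\nabla^2f_j\|<1$, this forces $\xi_j=d\psi_j(v_{j-1})\xi_{j-1}$. The condition $\xi_{km}=\lambda^k\xi_0$ now reads $B_z^k\xi_0=\xi_0$.

By hypothesis $1+B_z+\dots+B_z^{k-1}$ is invertible, so $B_z\xi_0=\xi_0$. Thus $\xi_m=\lambda\xi_0$, and $\xi\in X_{1,\lambda}$ by equivariance. The Hessian is therefore nondegenerate on $Y$.

In the affine chart $v+(\mathbb Cv)^\perp$, the Morse lemma with parameters writes $\mathcal A_k$ near $v$ as the direct sum of $k\mathcal A_1$ and a nondegenerate quadratic form on $Y$. Now apply (M2). ∎

*Proof of the Theorem.* All dimensions depend only on the characteristic, so we may take $\mathbb F=\mathbb Q$ or $\mathbb F=\mathbb F_p$. Use the chain of $\varphi$, normalized as in (4).

By Proposition A there is an open arc in $S^1\setminus\{1\}$, of length $2\pi\delta>0$, such that $\tau(F_s)\ge1$ over $\mathbb F$ whenever $\lambda(s)$ lies in the arc. If $\mathbb F=\mathbb Q$, the same holds over every $\mathbb F_p$, by (1) and the universal coefficient theorem.

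The arc contains at least $\delta k-1$ solutions of $\lambda^k=-1$. Proposition C and Proposition B, the latter applied to $\boldsymbol\psi^k$, therefore give
$$N_k(\mathbb F_p)\ \ge\ \tau(F_0^{(k)})\ \ge\ \delta k-1\tag{7}$$
for every power $k$ of $p$ with $\operatorname{Fix}\varphi^k$ finite. Here $p$ is any prime if $\mathbb F=\mathbb Q$, and $p=\operatorname{char}\mathbb F$ otherwise.

*Characteristic $0$.* For all large primes $p$, none of the finitely many maps $B_z$ has a primitive $p$-th root of unity as an eigenvalue. If $\operatorname{Fix}\varphi^p=\operatorname{Fix}\varphi$ for such a prime, Lemma 4 gives $N_p(\mathbb F_p)=N_1(\mathbb F_p)$. The right side is bounded independently of $p$, because integral local homology is finitely generated. By (7), this can happen for only finitely many $p$. This proves part 1. Distinct primes give distinct periodic points, so there are infinitely many.

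*Characteristic $p$.* Suppose that only finitely many points have period a power of $p$. Then the sets $\operatorname{Fix}\varphi^{p^j}$ are finite and eventually constant. Choose a power $q$ of $p$ in the constant range.

Replacing $q$ by $qp^j$ raises the maps $B_z$ of $\boldsymbol\psi^q$ to the power $p^j$. So, after enlarging $q$, no eigenvalue of these maps other than $1$ is a root of unity of $p$-power order. Lemma 4, applied to $\boldsymbol\psi^q$, gives $N_{qp^j}(\mathbb F_p)=N_q(\mathbb F_p)$ for all $j$. This contradicts (7) and proves part 2. ∎

## 6. The count $N_1$ equals $N(\varphi;\mathbb F)$

The local homology of a fixed point $[z]$ is defined in [A1, §§3.2–3.3] as follows. Take a subdivision $\sigma_1,\dots,\sigma_m$ as in §3, with $m$ odd. Append an even number of scalar rotations $\sigma_{m+1},\dots,\sigma_n\ne-\mathrm{id}$ so that $\sigma_n\cdots\sigma_1$ fixes $z$. Then take the local homology, at the corresponding point of projective space, of
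$$\sum_{j=1}^n\Big(\tilde f_j\big(\tfrac{q_j+q_{j+1}}2\big)+\tfrac12\langle q_j,iq_{j+1}\rangle\Big),\qquad q_{n+1}=q_1.$$
Here $\tilde f_j$ is the conic function with $\nabla\tilde f_j\big(\frac{a+\sigma_j(a)}2\big)=i(a-\sigma_j(a))$.

Consider the chain $\boldsymbol\psi'=(-\sigma_1,\dots,-\sigma_n)$. Comparison with (3) gives $\tilde f_j=2f_j$. The substitution $v_{j-1}=(-1)^jq_j$ turns the function above into $\frac12\mathcal A_1$ for $\boldsymbol\psi'$, on the polygons with $v_n=-v_0$. So the group defined in [A1] is $C(\boldsymbol\psi',z)$.

The small rotation of $\sigma_1$ made in (4) does not change this group. Indeed, by Lemma 2(a) the critical point stays uniformly isolated during the rotation, so (M2) applies. After the rotation, $[z]$ has multiplier $\lambda\ne1$ for $\boldsymbol\psi$. Its multiplier for $\boldsymbol\psi'$ is $\alpha\lambda$, where $\alpha$ is the product of the appended scalar steps. This is close to $-1$, so it equals $\lambda(s')$ for some $s'$.

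It remains to remove the appended steps. Let $w'$ be their edges, $x'$ the sum of these edges, and $x=Lw$. The function of $\boldsymbol\psi'$ at parameter $s'$ is
$$F_{s'}(w)+\langle(i-s')x,x'\rangle+Q(w'),$$
where $Q$ is the function at parameter $s'$ of the appended steps alone. This $Q$ is a $U(d+1)$-invariant Hermitian form. It is nondegenerate by Lemma 2(a), because $\lambda(s')\ne\alpha$.

Complete the square in $w'$. The leftover term is a $U(d+1)$-invariant quadratic form in $x$, hence a multiple of $|x|^2$. So a complex linear change of variables $(w,w')\mapsto(w,w'')$ turns the function into $F_s(w)+Q(w'')$ for some real $s$.

On the critical line we have $w''=0$, and $w$ spans the critical line of $F_s$ belonging to $[z]$. Use an affine chart that normalizes only $w$. By (M2), $C(\boldsymbol\psi',z)\cong C(\boldsymbol\psi,z)$ up to a shift of degree. Summing over the fixed points gives $N(\varphi;\mathbb F)=N_1(\mathbb F)$. ∎
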